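\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\Law}{Law}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\title{On the strong Feller property of stochastic heat equations
  with pure-jump space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
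\maketitle

\begin{abstract}
  We establish the strong Feller property for the semilinear heat
  equation on a bounded domain of $\erre^d$ driven by multiplicative
  pure-jump space-time white noise. The noise is obtained from
  Gaussian white noise by subordination, and it may be confined to an
  arbitrarily small open set. It suffices that the subordinator $T$
  satisfy $\E T_t^{-1/2}=O(t^{-k})$ as $t\to0$ for some $k$. This
  covers symmetric $\alpha$-stable noise for all $d$ and all
  $\alpha<\min(2,1+2/d)$. We also find a phase transition. If the
  intensity of the jumps of $T$ larger than $\eps$ is of order
  $(\log 1/\eps)^\beta$ and the drift is affine, then the semigroup is
  strong Feller if and only if $\beta>d/2$; necessity holds for
  nonlinear drifts as well. Uniqueness of the invariant measure and
  exponential mixing in total variation are obtained as
  consequences. The main step is to steer the linearized equation by
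  the conditionally Gaussian amplitudes of a sparse family of very
  small jumps.
\end{abstract}

\section{Introduction}
This paper deals with the regularizing effect of jump noise on the
stochastic heat equation
\begin{equation}     \label{eq:spde}
\partial_t u = \Delta u + b(u) + \sigma(u)\,\dot Y, \qquad
u|_{\partial D}=0, \qquad u_0=x,
\end{equation}
where $D\subset\erre^d$ is a bounded smooth domain and $Y$ is a
pure-jump L\'evy white noise on $\erre_+\times O$, for a nonempty open
set $O\subseteq D$. The values of $Y$ on disjoint sets are
independent, and its value on a set of measure $t$ has the law of
$W_{T_t}$, with $W$ a real Wiener process and $T$ an independent
driftless subordinator. The main example is symmetric $\alpha$-stable
white noise. We ask whether the transition semigroup $(P_t)$ of
\eqref{eq:spde} is strong Feller, i.e. whether it maps bounded Borel
functions of the initial datum to continuous ones. For Gaussian white
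noise acting on a whole interval, this is a classical theorem of
Peszat and Zabczyk \cite{PeZa} (see also Mueller \cite{Mu93}). The
equation with jumps has been studied since the 1990s (see e.g.
\cite{CDH,Mu98,My,SLB}), but, as far as we know, the question has
remained open for it, even for $b=0$, $\sigma=1$ and $O=D$.

Assume that $b'$ is bounded and Lipschitz, and that $\sigma$ is
Lipschitz and lies between two positive constants. We show that the
answer is affirmative, for every $O$, as soon as $\E T_t^{-1/2}$ grows
at most polynomially as $t\to0$ (Theorem \ref{thm:main}). For
symmetric stable noise this settles the question in the whole range
$\alpha<\min(2,1+2/d)$ of the existence theory. On the other hand,
infinite activity of the noise is not enough, and neither is the
finiteness of all negative moments of $T_t$ if $d\geq3$. The strong
Feller property fails whenever the jumps of $T$ larger than $\eps$
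have intensity $O((\log1/\eps)^{d/2})$, and the exponent $d/2$ is
optimal (Theorems \ref{thm:neg} and \ref{thm:sharp}). For instance,
with variance-gamma noise and affine $b$ the semigroup is strong
Feller exactly when $d=1$.

Our starting point is an idea of Kusuoka and Marinelli \cite{KM} for
equations in $\erre^d$. They split the noise into a subordinated
Wiener process and an independent remainder. Given the subordinator
and the remainder, the first part is Gaussian, and it smooths at a
rate measured by negative moments of $T$, whatever the remainder may
be. Duhamel's formula then takes care of the drift, provided that this
rate is integrable at $t=0$. For \eqref{eq:spde} no such integrability
is to be expected, since steering the heat equation from a subdomain
in time $t$ has a cost of order $e^{c/t}$. We therefore make a new
splitting for each distance $\delta$ between two initial data. The
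conditionally Gaussian part consists of a few jumps, much larger than
$\delta$, but so small that the linearization of \eqref{eq:spde} is
essentially determined by the remainder. The proof has two steps. We
first show that impulses at random points control the linearized
equation. We then shift the Gaussian amplitudes accordingly, and
Duhamel's formula shows that the distance drops from $\delta$ to
$\delta^{1+\kappa}$. Infinitely many such reductions fit into a short
time interval.

Let us compare with what is known for SPDEs with jumps. The
Bismut--Elworthy--Li formula of \cite{MPR} needs a Gaussian
component. Priola and Zabczyk \cite{PrZa} treat additive noise made of
independent stable processes, one for each eigenfunction. Zhang
\cite{Zh}, Dong, Xu and Zhang \cite{DXZ}, and Wang and Xu \cite{WX}
treat additive noise obtained by running a cylindrical Wiener process
on a single random clock. In these models every mode is forced
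directly. Unlike their Gaussian counterparts, these noises are not
independent on disjoint regions of space, so they do not include
L\'evy white noise. Each jump of the latter is a Dirac mass, and
supplies one scalar amplitude for all the modes together. For such
noise, Malliavin calculus gives absolute continuity of the law of the
solution at a single point \cite{Fo}, whereas we need to compare laws
on a function space.

The link with control theory is well established. For linear equations
with additive Gaussian noise, the strong Feller property is equivalent
to null controllability \cite{DZ}. Couplings built from controls of
the linearized equation were used to prove mixing, in the
dual-Lipschitz metric and for bounded noise, by Shirikyan \cite{Sh}
and by Kuksin, Nersesyan and Shirikyan \cite{KNS}. Paying for a
control by a change of measure is the principle of generalized
couplings \cite{HMS,KS}, and the iteration over shrinking time
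intervals is modelled on Lebeau and Robbiano \cite{LR}.

\medskip

Section \ref{sec:prel} fixes the setting. Section \ref{sec:control}
is devoted to the linear control problem, and Section \ref{sec:main}
to the strong Feller property. The critical exponent is determined in
Section \ref{sec:log}, and ergodicity is discussed in Section
\ref{sec:erg}.

\section{Preliminaries}     \label{sec:prel}
\subsection{Notation and standing assumptions}
The set $D$ is bounded, open and connected, with $C^\infty$
boundary. We write $\|\cdot\|_p$ for the norm of $L_p(D)$, and
$\tv{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$. The symbol $\lesssim$ denotes
inequality up to a constant. Let $S_t$ be the Dirichlet heat semigroup
and $G_t$ its kernel, with $G_t=0$ for $t\leq0$. The Gaussian upper
bound gives
\begin{equation}     \label{eq:G}
\|S_t\|_{L_1\to L_p}\leq\sup_{y\in D}\|G_t(\cdot,y)\|_p
\lesssim t^{-d(p-1)/(2p)}, \qquad 1\leq p\leq 2.
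\end{equation}
We set $(S*f)_t=\int_0^tS_{t-r}f_r\,dr$, and write $Sx$ for
$t\mapsto S_tx$.

Let $m$ be the L\'evy measure of $T$, so that
$\E e^{-\lambda T_t}=e^{-t\Phi(\lambda)}$ with
$\Phi(\lambda)=\int(1-e^{-\lambda s})\,m(ds)$. The following
assumptions are in force throughout.
\begin{itemize}
\item[(A1)] $b\in C^1(\erre)$, and $b'$ is Lipschitz with
  $L:=\sup|b'|<\infty$. The function $\sigma$ is Lipschitz, and
  $0<\sigma_0\leq\sigma\leq\sigma_1<\infty$.
\item[(A2)] $\int(1\wedge s^{q/2})\,m(ds)<\infty$ for some
  $0<q<\min(2,1+2/d)$.
\end{itemize}
We fix $p$ with $\max(1,q)<p<\min(2,1+2/d)$, take $E=L_p(D)$ as state
space, and put
\[
\theta=\frac{d(p-1)}{2}<1, \qquad \gamma=\frac{p-q}{2p}<\frac12.
\]
By (A2), for $0<\eps\leq1$,
\begin{equation}     \label{eq:m}
\Bigl(\int_{]0,\eps]}s^{p/2}\,m(ds)\Bigr)^{1/p}\lesssim\eps^\gamma,
\qquad m(]\eps,\infty[)\lesssim\eps^{-1}.
\end{equation}

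\subsection{Subordinated white noise}
Let $N$ be a Poisson measure on
$\erre_+\times O\times\,]0,\infty[\,\times\erre$ with intensity
$dt\,dy\,m(ds)\,\mathcal N(dg)$, where $\mathcal N$ is the standard
normal law. Denote its atoms by $(t_i,y_i,s_i,g_i)$; we call $g_i$ the
\emph{marks}. The noise is
\[
Y=\sum_i\sqrt{s_i}\,g_i\,\delta_{(t_i,y_i)}.
\]
Given the random measure $\sum_is_i\delta_{(t_i,y_i)}$, it is a
Gaussian white noise with that control measure. To a decomposition
$m=m'+m''$ there correspond decompositions $N=N'+N''$ and $Y=Y'+Y''$
into independent parts.

For a predictable random field $\chi$ we set
$\nn{\chi}=\sup_{t\leq1}(\E\|\chi_t\|_p^p)^{1/p}$ and
\[
(G*\chi Y)_t=\sum_i G_{t-t_i}(\cdot,y_i)\,\chi(t_i,y_i)\sqrt{s_i}\,g_i.
\]
The series is the limit in probability, as $\eps\to0$, of the finite
sums over $s_i>\eps$. No compensation is needed, because the marks are
centered. As usual, predictable versions are understood. If $m'\leq m$
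has bounded support, then
\begin{equation}     \label{eq:bdg}
\E\|(G*\chi Y')_t\|_p^p\lesssim\int s^{p/2}\,m'(ds)
\int_0^t(t-r)^{-\theta}\,\E\|\chi_r\|_p^p\,dr.
\end{equation}
To see this, apply the Burkholder--Davis--Gundy inequality at each
point of $D$, use $(\sum c_i^2)^{p/2}\leq\sum|c_i|^p$ and the
compensation formula, and integrate using \eqref{eq:G}. Note that
\eqref{eq:bdg} holds in any filtration with respect to which $N'$ is a
Poisson measure.

\subsection{Mild solutions}
The first lemma is standard (cf.~\cite{CDH,SLB}).
\begin{lemma}     \label{lm:wp}
  Let $m'\leq m$ be carried by $]0,1]$, and let $\Gamma$ be
  predictable with $\nn{\Gamma}<\infty$. The equation
  \[
  v=\Gamma+S*b(v)+G*\sigma(v)Y'
  \]
  has a unique predictable solution with paths in $L_1([0,1];E)$. The
  solutions corresponding to $\Gamma$ and $\tilde\Gamma$ satisfy
  $\nn{v-\tilde v}\lesssim\nn{\Gamma-\tilde\Gamma}$, uniformly in $m'$.
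\end{lemma}
\begin{proof}
  Since $\sigma$ is bounded, \eqref{eq:bdg} and Gronwall's lemma show
  that every solution has $\nn v<\infty$. By \eqref{eq:bdg} and
  $\theta<1$, the right-hand side is a $\frac12$-contraction in $v$
  for the norm $\sup_{t\leq1}e^{-\lambda t}(\E\|v_t\|_p^p)^{1/p}$ if
  $\lambda$ is large, independently of $m'$.
\end{proof}
The same proof works on any bounded time interval and with $]0,R]$ in
place of $]0,1]$. Taking $\Gamma=Sx$ and $m'=m|_{]0,R]}$ defines the
mild solution $u^x$ of \eqref{eq:spde} up to the first atom with
$s_i>R$, hence for all times as $R\to\infty$. By the Picard iteration
its law does not depend on the stochastic basis, and by uniqueness
$P_t\phi(x)=\E\phi(u_t^x)$ is a Markovian semigroup on $E$. We call
the semigroup strong Feller if $P_t$ is so for every $t>0$. If $P^0$
denotes the semigroup corresponding to $m|_{]0,1]}$, then
\begin{equation}     \label{eq:trunc}
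P_t(x,\cdot)\geq e^{-\lambda_0t}P^0_t(x,\cdot),\qquad
\lambda_0=|O|\,m(]1,\infty[).
\end{equation}

We also need a deterministic estimate. For fixed $t$, let
$F(x,\Gamma)$ be the value at time $t$ of the solution to
$v=Sx+\Gamma+S*b(v)$. Thus $u_t^x=F(x,G*\sigma(u^x)Y)$. For
$j\in\{1,p\}$, Gronwall's lemma gives
\begin{equation}     \label{eq:F}
\|F(x,\Gamma)-F(x,\tilde\Gamma)\|_j\lesssim|\Gamma-\tilde\Gamma|_j,
\qquad\text{where }
|\Gamma|_j:=\|\Gamma_t\|_j+\int_0^t\|\Gamma_r\|_j\,dr.
\end{equation}

The next lemma uses the Gaussian marks to change the coefficient in
front of finitely many jumps.
\begin{lemma}     \label{lm:var}
  Let $m=m'+m''$ be carried by $]0,1]$, with $m''$ of finite mass
  $M''$. Let $\chi$ be predictable with values in
  $[\sigma_0,\sigma_1]$, and let
  \[
  v=Sx+G*\chi Y''+S*b(v)+G*\sigma(v)Y'.
  \]
  Then, for $\tau\leq1$, the law of $v_\tau$ is equivalent to
  $P_\tau(x,\cdot)$, and
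  \[
  \tv{\Law(v_\tau)-P_\tau(x,\cdot)}^2\lesssim M''\nn{\chi-\sigma(v)}.
  \]
\end{lemma}
\begin{proof}
  Let $k_i$ be the values of the predictable field $k=\chi/\sigma(v)$
  at the finitely many atoms of $N''$ with $t_i\leq1$, and set
  \[
  \mathcal E=\prod_ik_i\exp\bigl(-(k_i^2-1)g_i^2/2\bigr).
  \]
  Integrating out these marks in reverse chronological order gives
  $\E\mathcal E=1$. Under $\Q=\mathcal E\cdot\P$, by Girsanov's
  theorem for random measures, the compensator of $N'$ is unchanged,
  while in that of $N''$ the law $\mathcal N$ is replaced by the
  centered normal law of variance $k^{-2}$. Hence, replacing $g_i$ by
  $k_ig_i$ in $N''$, we obtain from $N$ a $\Q$-Poisson measure with
  the original intensity. Since $\chi g=\sigma(v)kg$, and convergence
  in probability is the same for $\P$ and $\Q$, the process $v$ solves
  \eqref{eq:spde} with this new noise. The $\Q$-law of $v_\tau$ is
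  therefore $P_\tau(x,\cdot)$. As $k$ stays in a compact subset of
  $]0,\infty[$, the relative entropy of $\P$ with respect to $\Q$ is
  \[
  -\E\log\mathcal E
  =M''\,\E\int_0^1\!\!\int_O\Bigl(\frac{k^2-1}{2}-\log k\Bigr)dy\,dt
  \lesssim M''\nn{\chi-\sigma(v)}.
  \]
  Pinsker's inequality completes the proof.
\end{proof}

\section{Control of the heat equation by random impulses}
\label{sec:control}
Let $V$ be a measurable function on $[0,1]\times D$ with $|V|\leq L$,
and let $h\in E$. Given finitely many points $(t_j,y_j)$ and
amplitudes $a_j\in\erre$, consider the linear equation
\begin{equation}     \label{eq:lin}
\ell_t=S_th+\sum_ja_jG_{t-t_j}(\cdot,y_j)+\bigl(S*(V\ell)\bigr)_t.
\end{equation}
\begin{defi}
  Let $\tau\in\,]0,1]$ and $M,A>0$, and let the points $(t_j,y_j)$
  form a Poisson process of intensity $M\,dt\,dy$ on
  $[0,\tau]\times O$. The \emph{residual} is the random variable
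  \[
  \mathcal R_{\tau,M,A}(V,h)
  =\min\bigl\{\|\ell_\tau\|_p:\ |a_j|\leq A\text{ for all }j\bigr\}.
  \]
\end{defi}
We give two bounds on the residual. They rest on the following known
results.
\begin{itemize}
\item[(K1)] \emph{Null controllability} \cite{FZ,FI}. There is
  $C=C(D,O,L)$ such that, for $\tau\leq1$, $|V|\leq L$ and
  $w_0\in L_2(D)$, some $f\in L_2([0,\tau]\times O)$ of norm at most
  $e^{C/\tau}\|w_0\|_2$ steers the Dirichlet problem
  $\partial_tw=\Delta w+Vw+1_Of$ from $w_0$ to $w_\tau=0$.
\item[(K2)] \emph{Spectral inequality on measurable sets}
  \cite{AEWZ}. Let $\mathcal H_\Lambda$ be the span of the Dirichlet
  eigenfunctions of $-\Delta$ with eigenvalue at most $\Lambda$. Let
  $B$ be a ball of radius at most one whose concentric fourfold
  dilation lies in $D$. There is $C=C(D,B)$ such that
  $\|f\|_2\leq Ce^{C\sqrt\Lambda}\int_U|f|$ for all
  $f\in\mathcal H_\Lambda$ and all measurable $U\subset B$ with
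  $|U|=|B|/2$.
\item[(K3)] \emph{The $\eps$-net theorem for half-spaces}
  \cite{BEHW}. Draw $J\geq\max(40,n+1)$ independent points from a
  probability measure on $\erre^n$. The probability that some closed
  half-space of measure at least $1/4$ contains none of them is at
  most $2\bigl(2eJ/(n+1)\bigr)^{n+1}2^{-J/10}$.
\end{itemize}
Recall also that, by Weyl's law, $\dim\mathcal H_\Lambda$ is of order
$\Lambda^{d/2}$ as $\Lambda\to\infty$.

\begin{prop}     \label{prop:mc}
  There is $C_0>0$ such that, for all $\tau\leq1$, $M\geq1$,
  $|V|\leq L$ and $\|h\|_p\leq1$,
  \[
  \P\bigl(\mathcal R_{\tau,M,1}(V,h)>M^{-1/4}\bigr)
  \leq e^{C_0/\tau}M^{-1/2}.
  \]
\end{prop}
\begin{proof}
  Let $\ell^0$ solve \eqref{eq:lin} without impulses. Let $K(r,y)$ be
  the value at time $\tau$ of the solution with $h=0$ and one unit
  impulse at $(r,y)$. Iterating the equation gives
  $|\ell^0_t|\leq e^LS_t|h|$ and
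  $|K(r,y)|\leq e^LG_{\tau-r}(\cdot,y)$. Thus
  $\|\ell^0_{\tau/4}\|_2\lesssim\tau^{-d/4}$, and
  $\|K(r,y)\|_2\lesssim\tau^{-d/4}$ for $r\leq\tau/2$. By (K1) on the
  interval $[\tau/4,\tau/2]$, there is $f$ supported in
  $[\tau/4,\tau/2]\times O$, with $L_2$ norm at most $e^{C/\tau}$,
  such that
  \[
  \ell^0_\tau+\iint f(r,y)K(r,y)\,dy\,dr=0.
  \]
  Choose $a_j=f(t_j,y_j)/M$. Then
  $\ell_\tau=\ell^0_\tau+\sum_ja_jK(t_j,y_j)$ is a compensated Poisson
  integral with values in $L_2(D)$, so that
  \[
  \E\|\ell_\tau\|_2^2+\E\sum_ja_j^2
  =\frac1M\iint f^2\,\bigl(\|K\|_2^2+1\bigr)\,dy\,dr
  \leq\frac{e^{C'/\tau}}{M}.
  \]
  Since $p<2$, it remains to apply Chebyshev's inequality to the
  events $\{\|\ell_\tau\|_p>M^{-1/4}\}$ and $\{\max_j|a_j|>1\}$.
\end{proof}

For a constant potential, the residual is exponentially small as soon
as the impulses outnumber the relevant modes.
\begin{prop}     \label{prop:vc}
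  Let $\beta>d/2$ and $c>0$, and let $V$ be constant. There is
  $\zeta>0$ such that, for all large $H$ and all $\|h\|_p\leq1$,
  \[
  \P\bigl(\mathcal R_{\tau,M,A}(V,h)>e^{-H/5}\bigr)\leq\frac1H,
  \qquad\text{where }\tau=H^{-\zeta},\ M=cH^\beta,\ A=\exp(H^{3/4}).
  \]
\end{prop}
\begin{proof}
  Suppose first that $V=0$. Choose $\zeta\in\,]0,1/2[$ with
  $\beta-\zeta>(1+\zeta)d/2$. Set $\Lambda=H^{1+\zeta}$ and
  $n=\dim\mathcal H_\Lambda$, and let $\Pi$ be the orthogonal
  projection on $\mathcal H_\Lambda$. Fix a ball $B\subset O$ as in
  (K2). We use only the points lying in $[\tau/4,\tau/2]\times B$.
  Their number $J$ is Poisson with mean of order $H^{\beta-\zeta}$,
  whereas $n=o(H^{\beta-\zeta})$. Given $J$, the vectors
  $k_j=\Pi G_{\tau-t_j}(\cdot,y_j)$ are independent and identically
  distributed, and $\ip{f}{k_j}=S_{\tau-t_j}f(y_j)$ for
  $f\in\mathcal H_\Lambda$.

  Let $f\in\mathcal H_\Lambda$ satisfy $\|S_{3\tau/4}f\|_2=1$, and put
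  $\vartheta=(C|B|e^{C\sqrt\Lambda})^{-1}$, with $C$ as in (K2). For
  $r\in[\tau/4,\tau/2]$ we have $\|S_{\tau-r}f\|_2\geq1$, so (K2)
  forces $|S_{\tau-r}f|\geq\vartheta$ on at least half of $B$. One of
  the two half-spaces $\{k:\pm\ip fk\geq\vartheta\}$ thus has measure
  at least $1/4$ for the law of $k_j$. By (K3) and the exponential
  lower tail bound for $J$, outside an event of probability
  $\exp(-c'H^{\beta-\zeta})\leq1/H$ we have
  \[
  \max_j|\ip{f}{k_j}|\geq\vartheta\|S_{3\tau/4}f\|_2
  \qquad\forall f\in\mathcal H_\Lambda.
  \]
  In that case
  \[
  |\ip{f}{S_\tau h}|\leq\|S_{3\tau/4}f\|_2\,\|S_{\tau/4}h\|_2
  \lesssim\tau^{-d/4}\vartheta^{-1}\max_j|\ip{f}{k_j}|.
  \]
  The Hahn--Banach theorem gives amplitudes with
  $\sum_j|a_j|\lesssim\tau^{-d/4}\vartheta^{-1}$ and
  $\Pi S_\tau h+\sum_ja_jk_j=0$, that is, $\Pi\ell_\tau=0$. Therefore
  \[
  \|\ell_\tau\|_2=\|(I-\Pi)S_{\tau/4}\ell_{3\tau/4}\|_2
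  \lesssim e^{-\tau\Lambda/4}\,\tau^{-d/4}\Bigl(1+\sum_j|a_j|\Bigr).
  \]
  Since $\tau\Lambda=H$ and $\sqrt\Lambda=o(H^{3/4})$, we get
  $\sum_j|a_j|=o(A)$ and $\|\ell_\tau\|_p=o(e^{-H/5})$. A general
  constant $V$ is reduced to $V=0$ by considering $e^{-Vt}\ell_t$,
  which changes amplitudes and norms by bounded factors only.
\end{proof}

\section{Smoothing for the SPDE (\ref{eq:spde})}     \label{sec:main}
For a function $\phi$ on $E$, write
\[
\omega(\phi,\delta)
=\sup\bigl\{|\phi(x)-\phi(x')|:\ \|x-x'\|_p\leq\delta\bigr\}.
\]
The following proposition turns a bound on the residual into a
smoothing estimate for the nonlinear equation.
\begin{prop}     \label{prop:step}
  Assume that $m$ is carried by $]0,1]$. Let $\rho\in\,]0,1[$,
  $\kappa_0=\rho\gamma^2(p-1)/8$ and $0<\kappa\leq\kappa_0$. Let
  $\delta\in\,]0,1[$, $\tau\in\,]0,1]$ and $M,A,\eta>0$ be such that
  \[
  M\leq m(]\delta,\delta^\rho]),\qquad
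  \max(M,A)\leq\delta^{-\kappa_0},\qquad
  \P\bigl(\mathcal R_{\tau,M,A}(V,h)>\delta^\kappa/2\bigr)\leq\eta
  \]
  for all $V$ with values in $b'(\erre)$ and all $\|h\|_p\leq1$. Then,
  for every Borel function $\phi:E\to[0,1]$,
  \[
  \omega(P_\tau\phi,\delta)
  \leq\omega(\phi,\delta^{1+\kappa})+\eta+C\delta^{\kappa_0},
  \]
  where $C$ does not depend on $\phi,\delta,\tau,M,A,\eta$.
\end{prop}
\begin{proof}
  Fix $x,x'$ with $\|x-x'\|_p\leq\delta$. We shall use that
  $\kappa_0\leq\rho\gamma/16<1/32$.

  \smallskip

  \emph{Step 1: splitting the noise.} Put
  $\eps=\delta^{\rho\gamma/2}>\delta^\rho$ and write $m=m^c+m^l+m^s$.
  Here $m^c$ is the multiple of $m|_{]\delta,\delta^\rho]}$ with mass
  $M$, $m^l=m|_{]\eps,1]}$, and the rest $m^s$ is carried by
  $]0,\eps]$. The letters stand for control, large and small. We work
  on the canonical space of $(N^c,N^l,N^s)$, with its natural
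  filtration $(\mathcal F_t)_{t\leq1}$. Define
  \begin{align*}
    \hat u&=Sx+S*b(\hat u)+G*\sigma(\hat u)Y^l,\\
    \bar u&=Sx+S*b(\bar u)+G*\sigma(\bar u)(Y^l+Y^s),\\
    v&=Sx+S*b(v)+G*\sigma(\bar u)(Y^l+Y^c)+G*\sigma(v)Y^s,
  \end{align*}
  and let $v'$ solve the last equation with $Sx'$ in place of $Sx$
  (and the same $\bar u$). Then $\hat u$ is a function of $N^l$, and
  $\bar u$ is a function of $(N^l,N^s)$. Since $\sigma$ is bounded,
  \eqref{eq:m} and \eqref{eq:bdg} give
  $\nn{G*\sigma(\bar u)Y^s}\lesssim\eps^\gamma$ and
  $\nn{G*\sigma(\bar u)Y^c}\lesssim\delta^{\rho\gamma}$. Lemma
  \ref{lm:wp}, applied with $Y'=Y^l$ and with $Y'=Y^s$ respectively,
  yields
  \begin{equation}     \label{eq:close}
  \nn{\hat u-\bar u}\lesssim\eps^\gamma,\qquad
  \nn{v-\bar u}+\nn{v'-\bar u}\lesssim\delta^{\rho\gamma}.
  \end{equation}
  The mass of $m^l+m^c$ is $\lesssim\delta^{-\rho\gamma/2}$. Hence, by
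  Lemma \ref{lm:var} with $\chi=\sigma(\bar u)$,
  \begin{equation}     \label{eq:tv1}
  \tv{\Law(v_\tau)-P_\tau(x,\cdot)}+\tv{\Law(v'_\tau)-P_\tau(x',\cdot)}
  \lesssim\delta^{\rho\gamma/4}\leq\delta^{\kappa_0}.
  \end{equation}

  \emph{Step 2: shifting the Gaussian marks.} Let $(t_j,y_j,s_j,g_j)$
  be the atoms of $N^c$ with $t_j\leq\tau$, and set $V=b'(\hat u)$,
  $h=(x'-x)/\delta$. Let $(a_j)$ be the minimizer of least Euclidean
  norm in the definition of $\mathcal R_{\tau,M,A}(V,h)$, and let
  $\ell$ be the corresponding solution of \eqref{eq:lin}. The
  amplitudes are measurable functions of $N^l$ and of the points
  $(t_j,y_j)$. Since $V$ is independent of these points, the
  hypothesis gives
  \begin{equation}     \label{eq:ell}
  \P\bigl(\|\ell_\tau\|_p>\delta^\kappa/2\bigr)\leq\eta.
  \end{equation}
  Let $\Theta$ be the transformation of the canonical space that
  replaces each $g_j$ by
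  \[
  g_j+\frac{\delta a_j}{\sigma(\bar u(t_j,y_j))\sqrt{s_j}}.
  \]
  These shifts do not depend on any mark of $N^c$, and each has
  modulus at most $\delta^{1/2}A/\sigma_0$. Conditionally on
  everything but those marks, $\Theta$ is thus a translation of a
  standard Gaussian vector. It follows that $\P\circ\Theta^{-1}$ is
  equivalent to $\P$, and that $\tilde v:=v'\circ\Theta$ satisfies
  \begin{equation}     \label{eq:tv2}
  \tv{\Law(\tilde v_\tau)-\Law(v'_\tau)}\leq\tv{\P\circ\Theta^{-1}-\P}
  \lesssim MA\delta^{1/2}\leq\delta^{\kappa_0}.
  \end{equation}
  Composition with $\Theta$ preserves convergence in probability and
  leaves $\bar u$, $N^l$, $N^s$ unchanged. Therefore $\tilde v$ solves
  the equation of $v'$ with the additional forcing term
  $\delta\Gamma$, where $\Gamma_t=\sum_ja_jG_{t-t_j}(\cdot,y_j)$.
  Moreover, $\tilde v$ is predictable for the filtration obtained by
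  adding the whole of $N^l$ and $N^c$ to $\mathcal F_0$. In this
  filtration $N^s$ is still a Poisson measure, so \eqref{eq:bdg} and
  Lemma \ref{lm:wp} remain available for $Y^s$.

  \smallskip

  \emph{Step 3: linearization.} Let $J$ be the number of atoms of
  $N^c$ in the time interval $[0,1]$. Given $J$, their times are
  uniformly distributed. By \eqref{eq:G}, Minkowski's inequality and
  $\theta<1$, we get
  $\nn\Gamma\lesssim A(\E J^p)^{1/p}\lesssim A(1+M)$. Setting
  $w=\tilde v-v$, Lemma \ref{lm:wp} gives
  \[
  \nn w\lesssim\delta+\delta A(1+M)\lesssim\delta^{1-2\kappa_0}.
  \]
  The term $G*\sigma(\bar u)(Y^l+Y^c)$ cancels in the equation for
  $w$. Subtracting $\delta$ times \eqref{eq:lin}, we find
  \begin{equation}     \label{eq:duh}
  w-\delta\ell=S*\bigl(V(w-\delta\ell)\bigr)+S*f
  +G*\bigl(\sigma(\tilde v)-\sigma(v)\bigr)Y^s,
  \end{equation}
  where $f=b(\tilde v)-b(v)-b'(\hat u)w$. By (A1),
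  $|f|\lesssim|w|\min(1,|w|+|v-\hat u|)$. The exponent $p'$ conjugate
  to $p$ exceeds $p$, so $\min(1,z)^{p'}\leq z^p$ for $z\geq0$.
  H\"older's inequality and \eqref{eq:close} now give
  \[
  \E\|f_t\|_1\lesssim\nn w\bigl(\nn w+\nn{v-\hat u}\bigr)^{p-1}
  \lesssim\delta^{1-2\kappa_0}\eps^{\gamma(p-1)}=\delta^{1+2\kappa_0}.
  \]
  Hence $\E\|(S*f)_t\|_p\lesssim\delta^{1+2\kappa_0}$ by
  \eqref{eq:G}. By \eqref{eq:bdg}, the norm $\nn\cdot$ of the last
  term in \eqref{eq:duh} is
  $\lesssim\eps^\gamma\nn w\lesssim\delta^{1+2\kappa_0}$. Gronwall's
  lemma yields
  $\E\|w_\tau-\delta\ell_\tau\|_p\lesssim\delta^{1+2\kappa_0}$. By
  Markov's inequality and \eqref{eq:ell},
  \[
  \P\bigl(\|\tilde v_\tau-v_\tau\|_p>\delta^{1+\kappa}\bigr)
  \leq\eta+C\delta^{\kappa_0}.
  \]
  Thus $\E|\phi(\tilde v_\tau)-\phi(v_\tau)|\leq
  \omega(\phi,\delta^{1+\kappa})+\eta+C\delta^{\kappa_0}$, and the
  claim follows from \eqref{eq:tv1} and \eqref{eq:tv2}.
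\end{proof}

We now iterate this estimate and remove the restriction on the support
of $m$.
\begin{lemma}     \label{lm:iter}
  Fix $\rho$ and $\kappa$ as above. Suppose that, for each
  $\delta_n=\delta^{(1+\kappa)^n}$, $n\geq0$, the measure
  $m|_{]0,1]}$ satisfies the hypotheses of Proposition
  \ref{prop:step} with parameters $\tau_n,M_n,A_n,\eta_n$, and that
  $t_*:=\sum_n\tau_n\leq1$. Then, for $t\geq t_*$ and
  $\|x-x'\|_p\leq\delta$,
  \[
  \tv{P_t(x,\cdot)-P_t(x',\cdot)}
  \leq2\lambda_0t_*+\sum_{n\geq0}\bigl(\eta_n+C\delta_n^{\kappa_0}\bigr).
  \]
\end{lemma}
\begin{proof}
  Let $\phi:E\to[0,1]$ be Lipschitz, $r_n=\sum_{i\geq n}\tau_i$ and
  $\omega_n=\omega(P^0_{r_n}\phi,\delta_n)$. Proposition
  \ref{prop:step}, applied to $P^0_{r_{n+1}}\phi$, gives
  $\omega_n\leq\omega_{n+1}+\eta_n+C\delta_n^{\kappa_0}$. By Lemma
  \ref{lm:wp}, $\omega_n\to0$. Hence $\omega_0$ is bounded by the
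  series in the statement, whatever the Lipschitz constant of
  $\phi$. Such functions determine the total variation distance, so
  the series bounds $\tv{P^0_{t_*}(x,\cdot)-P^0_{t_*}(x',\cdot)}$.
  Passing from $P^0$ to $P$ costs at most $2\lambda_0t_*$ by
  \eqref{eq:trunc}. Finally, the distance in the statement does not
  increase with $t$.
\end{proof}

Here is the main result.
\begin{thm}     \label{thm:main}
  Assume that, for some $k>0$,
  \begin{equation}     \label{eq:negmom}
  \E T_t^{-1/2}\lesssim t^{-k}\qquad\forall t\in\,]0,1].
  \end{equation}
  Then $P_t$ is strong Feller for all $t>0$. More precisely, there is
  $C>0$ such that
  \[
  \tv{P_t(x,\cdot)-P_t(x',\cdot)}\leq\frac{C}{\log(1/\delta)}
  \]
  whenever $\|x-x'\|_p\leq\delta<1$ and $t\geq C/\log(1/\delta)$. If
  $m$ is carried by $]0,1]$, the right-hand side can be replaced by
  $C\delta^\kappa$, for some $\kappa>0$.
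\end{thm}
\begin{proof}
  Since $e^{-z}\leq z^{-1/2}$, \eqref{eq:negmom} gives
  $e^{-t\Phi(\lambda)}\lesssim\lambda^{-1/2}t^{-k}$. Taking
  $t=\lambda^{-1/(4k)}$ we get $\Phi(\lambda)\geq\lambda^{1/(4k)}$ for
  large $\lambda$. On the other hand, by (A2),
  \[
  \Phi(\lambda)\leq m(]\delta,\infty[)+\lambda\int_{]0,\delta]}s\,m(ds)
  \leq m(]\delta,\infty[)+C\lambda\delta^{1-q/2}.
  \]
  With $\lambda=\delta^{q/2-1}$ this yields
  $m(]\delta,\infty[)\geq\delta^{-a}-C$, where $a=(1-q/2)/(4k)$. Fix
  $0<\rho<\min(1,a)$. By \eqref{eq:m}, for small $\delta$,
  \[
  m(]\delta,\delta^\rho])\geq\delta^{-a}-C-C\delta^{-\rho}
  \geq\delta^{-\rho}\geq\delta^{-\kappa_0}.
  \]
  By Proposition \ref{prop:mc}, the hypotheses of Proposition
  \ref{prop:step} then hold for $m|_{]0,1]}$ and all small $\delta$,
  with
  \[
  M=\delta^{-\kappa_0},\quad A=1,\quad
  \tau=\frac{4C_0}{\kappa_0\log(1/\delta)},\quad
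  \eta=\delta^{\kappa_0/4},\quad\kappa=\frac{\kappa_0}{5}.
  \]
  As $\log(1/\delta_n)=(1+\kappa)^n\log(1/\delta)$, in Lemma
  \ref{lm:iter} we have $t_*\lesssim1/\log(1/\delta)$, and the series
  is $\lesssim\delta^\kappa$. This proves both estimates for small
  $\delta$. For the remaining $\delta$ they hold once $C$ is large
  enough.
\end{proof}

\begin{ex}[Stable noise]
  Symmetric $\alpha$-stable white noise corresponds to
  $m(ds)=cs^{-1-\alpha/2}\,ds$. Assumption (A2) means
  $\alpha<\min(2,1+2/d)$, and
  $\E T_t^{-1/2}=t^{-1/\alpha}\E T_1^{-1/2}<\infty$. Theorem
  \ref{thm:main} thus applies to all these $\alpha$. The proof uses
  only a power lower bound on $m(]\delta,\infty[)$, so it also covers
  $m(ds)=cs^{-1-\alpha/2}e^{-c's}\,ds$. For $\alpha=1$ this is the
  symmetric normal inverse Gaussian noise, which is admissible in
  every dimension.
\end{ex}
\begin{rmk}
  The condition $\int_0^1\E T_t^{-1/2}\,dt<\infty$, used in \cite{KM}
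  for finite-dimensional equations with additive noise, implies
  \eqref{eq:negmom} with $k=1$ by monotonicity. In the stable case it
  requires $\alpha>1$.
\end{rmk}

\section{Noise of logarithmic activity: the critical exponent}
\label{sec:log}
A subordinated Wiener process in $\erre^d$ is strong Feller as soon as
$T_t>0$ for $t>0$ (see \cite{KM}). For \eqref{eq:spde} the situation
is different. At resolution $e^{-\Lambda}$, the solution retains about
$\Lambda^{d/2}$ modes of the initial datum, and fewer jumps than that
cannot conceal them.
\begin{thm}     \label{thm:neg}
  Let
  \[
  K=\limsup_{\eps\to0}\frac{m(]\eps,\infty[)}{(\log1/\eps)^{d/2}}.
  \]
  If $K<\infty$, then $P_t$ is not strong Feller for any sufficiently
  small $t>0$. If $K=0$, it is not strong Feller for any $t>0$.
\end{thm}
\begin{proof}
  The product of two strong Feller kernels on a Polish space is
  continuous in total variation \cite[Ch.~IX]{DM}. Since
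  $P_{2t}=P_tP_t$, it suffices to prove the following claim. If
  $K<\infty$ and $x\mapsto P_t(x,\cdot)$ is continuous at $0$ in total
  variation, then
  \begin{equation}     \label{eq:claim}
  Kt(t+2)^{1+d/2}\geq c
  \end{equation}
  for a constant $c>0$ depending only on $D$ and $O$. Implicit
  constants in this proof may depend on $t$.

  Choose $R>0$ such that $\tv{P_t(x,\cdot)-P_t(0,\cdot)}\leq1/4$ for
  $\|x\|_2\leq R$. Let $\Lambda$ be large and
  $\eps=e^{-(t+2)\Lambda}$. Let $\mathscr X$ be a maximal
  $e^{-\Lambda}$-separated subset of the ball of radius $R$ in
  $(\mathcal H_\Lambda,\|\cdot\|_2)$. Comparing volumes and using
  Weyl's law,
  \begin{equation}     \label{eq:X}
  \log|\mathscr X|\geq(\Lambda+\log R)\dim\mathcal H_\Lambda
  \geq c_D\Lambda^{1+d/2}.
  \end{equation}

  \emph{Step 1: separation persists.} Let $x\neq x'$ belong to
  $\mathscr X$. The difference $w$ of the solutions defining
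  $F(x,\Gamma)$ and $F(x',\Gamma)$ solves $\partial_tw=\Delta w+Vw$,
  with $|V|\leq L$ and $w_0\in\mathcal H_\Lambda$. It is therefore a
  strong $L_2$ solution. As in \cite{BT}, as long as $w\neq0$ the
  quotient $Q=\|\nabla w\|_2^2/\|w\|_2^2$ satisfies
  \[
  \frac{Q'}2=\frac{-\|(\Delta+Q)w\|_2^2-\ip{(\Delta+Q)w}{Vw}}{\|w\|_2^2}
  \leq\frac{L^2}4,\qquad(\log\|w\|_2)'\geq-Q-L.
  \]
  Hence $w$ does not vanish, $Q\leq\Lambda+L^2t/2$ on $[0,t]$, and
  $\|w_t\|_2\gtrsim e^{-(t+1)\Lambda}$. Nash's inequality gives
  $\|w_t\|_1\gtrsim Q^{-d/4}\|w_t\|_2$. For large $\Lambda$ we
  conclude that, whatever $\Gamma$ is,
  \begin{equation}     \label{eq:sep}
  \|F(x,\Gamma)-F(x',\Gamma)\|_1>2\eps.
  \end{equation}

  \emph{Step 2: discretizing the noise.} Put
  $J=\lfloor10\,t|O|\,m(]\eps^6,\infty[)\rfloor$. For large $\Lambda$,
  the atoms of $N$ in $[0,t]$ have the following properties with
  probability at least $3/4$:
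  \begin{itemize}
  \item[(i)] $\sum_{s_i\leq\eps^6}\sqrt{s_i}\,|g_i|\leq\eps^2$;
  \item[(ii)] at most $J$ atoms have $s_i>\eps^6$;
  \item[(iii)] all the latter satisfy $t_i\leq t-\eps^3$ and
    $\sigma_1\sqrt{s_i}\,|g_i|\leq1/\eps$.
  \end{itemize}
  Indeed, $K<\infty$ implies $\int_{]0,1]}s^{1/10}\,m(ds)<\infty$, so
  the sum in (i) has mean $O(\eps^{12/5})$. Property (ii) fails with
  probability at most $1/10$. The probability of (iii) tends to one,
  because $\eps^3m(]\eps^6,\infty[)\to0$ and $\sum_i\sqrt{s_i}|g_i|$
  is almost surely finite.

  On this event consider $\Gamma^x=G*\sigma(u^x)Y$, which is a sum of
  terms $z_iG_{\cdot-t_i}(\cdot,y_i)$ with
  $|z_i|\leq\sigma_1\sqrt{s_i}|g_i|$. Deleting the atoms in (i)
  changes it by $O(\eps^2)$ in the norm $|\cdot|_1$ of
  \eqref{eq:F}. Since $D$ is smooth, the map
  $(r,y)\mapsto G_r(\cdot,y)\in L_1(D)$ has Lipschitz constant
  $O(r_0^{-k_0})$ on $[r_0,t]\times D$, for some $k_0=k_0(d)$. Round
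  each remaining triple $(t_i,y_i,z_i)$ to a fixed net of
  $[0,t]\times O\times[-1/\eps,1/\eps]$ of mesh $\eps^{3k_0+3}$,
  rounding times downwards. The corresponding term changes in $L_1(D)$
  by $O(\eps^2)$ at all times after $t_i+\eps^3$, including
  $t$. Before that, it changes by $O(1/\eps)$ on a time interval of
  length at most $2\eps^3$. The total error in $|\cdot|_1$ is thus
  $O((J+1)\eps^2)=o(\eps)$.

  The rounded forcing terms belong to a deterministic finite family
  $\mathscr M$, independent of $x$, with
  \begin{equation}     \label{eq:M}
  \log|\mathscr M|\leq C_dJ\log(1/\eps)
  \leq C'_d|O|\,t\,(K+o(1))\bigl((t+2)\Lambda\bigr)^{1+d/2}.
  \end{equation}

  \emph{Step 3: counting.} For $x\in\mathscr X$ let
  \[
  A_x=\bigl\{f\in E:\ \|f-F(x,\Gamma)\|_1\leq\eps
  \text{ for some }\Gamma\in\mathscr M\bigr\}.
  \]
  Step 2 and \eqref{eq:F} give $P_t(x,A_x)\geq3/4$, hence
  $P_t(0,A_x)\geq1/2$. By \eqref{eq:sep}, no point of $E$ lies in more
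  than $|\mathscr M|$ of the sets $A_x$. Summing over $x$ we get
  $|\mathscr X|\leq2|\mathscr M|$. Letting $\Lambda\to\infty$ in
  \eqref{eq:X} and \eqref{eq:M} proves \eqref{eq:claim}.
\end{proof}

The exponent $d/2$ cannot be increased.
\begin{thm}     \label{thm:sharp}
  Assume that $b$ is affine and that, for some $\beta,c_1,c_2>0$ and
  all small $\eps$,
  \[
  c_1(\log1/\eps)^\beta\leq m(]\eps,\infty[)\leq c_2(\log1/\eps)^\beta.
  \]
  Then $(P_t)$ is strong Feller if and only if $\beta>d/2$. In that
  case $x\mapsto P_t(x,\cdot)$ is uniformly continuous in total
  variation for every $t>0$.
\end{thm}
\begin{proof}
  Necessity follows from Theorem \ref{thm:neg}. Let $\beta>d/2$, and
  choose $\rho\in\,]0,1[$ with $c:=c_1-c_2\rho^\beta>0$. With
  $H=\log(1/\delta)$, we have $m(]\delta,\delta^\rho])\geq cH^\beta$
  for small $\delta$. The only potential with values in $b'(\erre)$ is
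  a constant. Since $\kappa_0<1/5$, Proposition \ref{prop:vc} shows
  that the hypotheses of Proposition \ref{prop:step} hold for
  $m|_{]0,1]}$ and small $\delta$, with
  \[
  M=cH^\beta,\quad A=\exp(H^{3/4}),\quad\tau=H^{-\zeta},\quad
  \eta=1/H,\quad\kappa=\kappa_0.
  \]
  In Lemma \ref{lm:iter} we then have $t_*\lesssim H^{-\zeta}$, and
  the series is $\lesssim1/H$. Both tend to zero as $\delta\to0$.
\end{proof}

\begin{ex}[Variance-gamma noise]
  If $T$ is a Gamma process, then $m(ds)=cs^{-1}e^{-c's}\,ds$ and
  $\beta=1$. For affine $b$ the semigroup is strong Feller if and only
  if $d=1$. For $d\geq3$ no operator $P_t$ is strong Feller, whatever
  the drift.
\end{ex}
\begin{ex}
  Let $d\geq3$, and let $m$ be as in Theorem \ref{thm:sharp} with
  $1<\beta<d/2$. Then $\Phi(\lambda)\gtrsim(\log\lambda)^\beta$ for
  large $\lambda$, so
  $\E T_t^{-k}=\Gamma(k)^{-1}\int_0^\infty\lambda^{k-1}
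  e^{-t\Phi(\lambda)}\,d\lambda$ is finite for all $k,t>0$.
  Nevertheless, no $P_t$ is strong Feller.
\end{ex}
\begin{rmk}
  For nonlinear $b$ our results do not decide the cases in which
  $m(]\eps,\infty[)$ grows faster than $(\log1/\eps)^{d/2}$ but slower
  than every power of $1/\eps$. Theorem \ref{thm:sharp} would extend
  to such $b$ if Proposition \ref{prop:vc} held uniformly over
  $|V|\leq L$.
\end{rmk}

\section{An application: ergodicity}     \label{sec:erg}
We conclude with the long-time behaviour. No smallness condition is
imposed on the Lipschitz constants of $b$ and $\sigma$.
\begin{thm}
  Under the assumptions of Theorem \ref{thm:main}, or of Theorem
  \ref{thm:sharp} with $\beta>d/2$, the semigroup has at most one
  invariant probability measure. If moreover $b$ is bounded and
  $\int_{]1,\infty[}s^{a/2}\,m(ds)<\infty$ for some $a\in\,]0,1]$,
  then an invariant measure $\pi$ exists, and there are $C,c>0$ such
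  that
  \[
  \tv{P_t(x,\cdot)-\pi}\leq C(1+\|x\|_p^a)\,e^{-ct}
  \qquad\forall x\in E,\ t\geq0.
  \]
\end{thm}
\begin{proof}
  By continuity in total variation, there is an open ball $U\subset E$
  centered at $0$ such that $\tv{P_1(x,\cdot)-P_1(x',\cdot)}\leq1/2$
  for $x,x'\in U$.

  We first show that $P^0_1(x,U)>0$ for every $x\in E$, using
  \eqref{eq:F} with $t=1$. The heat equation with a globally Lipschitz
  $C^1$ nonlinearity is approximately controllable in $L_2(D)$, in any
  positive time, by $L_2$ controls supported in $O$ \cite{FPZ}. The
  uncontrolled solution belongs to $L_2(D)$ at time $1/2$, so there is
  a control $f$ with $F(x,S*f)\in U$. By \eqref{eq:F} we may take
  $f\in C_c(]0,1[\,\times O)$, and there is $\eta>0$ such that
  $F(x,\Gamma)\in U$ whenever $|\Gamma-S*f|_p<2\eta$. The map
  $(r,y,z)\mapsto zG_{\cdot-r}(\cdot,y)$ is continuous on
  $]0,1[\,\times O\times\erre$ for the norm $|\cdot|_p$.
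  Approximating $S*f$ by Riemann sums, we find $n$ and a nonempty open
  set of $n$-tuples $(t_i,y_i,z_i)$ such that
  $|\sum_iz_iG_{\cdot-t_i}(\cdot,y_i)-S*f|_p<\eta$.

  Apply Lemma \ref{lm:var} with $m'=m|_{]0,\eps]}$,
  $m''=m|_{]\eps,1]}$ and $\chi=\sigma_0$. For small $\eps$ we have
  $m''\neq0$, so $|\sigma_0G*Y''-S*f|_p<\eta$ with positive
  probability. Conditionally on $N''$, the mean of
  $|G*\sigma(v)Y'|_p$ is $\lesssim\eps^\gamma$ by \eqref{eq:bdg},
  hence less than $\eta/2$ for small $\eps$. Thus $v_1\in U$ with
  positive probability, and the equivalence of laws gives
  $P^0_1(x,U)>0$.

  This bound is uniform on bounded sets. Indeed, any bounded sequence
  in $E$ has a subsequence $x_n$ converging weakly to some $x$, and
  then $S_tx_n\to S_tx$ in $E$ for $t>0$, because $S_t$ is
  compact. For the solutions corresponding to $m|_{]0,1]}$, set
  $g(t)=\limsup_n\E\|u^{x_n}_t-u^x_t\|_p^p$. This function is bounded
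  on $]0,1]$, and \eqref{eq:bdg} and Fatou's lemma give
  $g(t)\lesssim\int_0^t(t-r)^{-\theta}g(r)\,dr$. Hence $g=0$ and
  $\liminf_nP^0_1(x_n,U)\geq P^0_1(x,U)>0$. By \eqref{eq:trunc},
  $c_R:=\inf_{\|x\|_p\leq R}P_1(x,U)>0$ for each $R$. Running two
  solutions independently up to time $1$, we obtain
  \begin{equation}     \label{eq:small}
  \tv{P_2(x,\cdot)-P_2(x',\cdot)}\leq1-c_R^2/2
  \qquad\text{if }\|x\|_p,\|x'\|_p\leq R.
  \end{equation}
  In particular, no two invariant probability measures are mutually
  singular, which implies uniqueness.

  Under the additional assumptions, use \eqref{eq:bdg} for the atoms
  with $s_i\leq1$, and the subadditivity of $z\mapsto z^a$ together
  with \eqref{eq:G} for the others. Since $b$ and $\sigma$ are
  bounded, this gives $\E\|u^x_t\|_p^a\leq\|S_tx\|_p^a+C$ for
  $t\leq1$. Interpolation between $L_1$ and $L_2$ shows that
  $\|S_1\|_{E\to E}<1$. By the Markov property,
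  \[
  \E\|u^x_t\|_p^a\leq Ce^{-ct}\|x\|_p^a+C\qquad\forall t\geq0.
  \]
  Harris' theorem, in the form given in \cite{HMS}, states that a
  Lyapunov function whose sublevel sets satisfy a bound of the type
  \eqref{eq:small} yields an invariant measure and exponential
  convergence in total variation, with prefactor proportional to one
  plus the Lyapunov function. This is the desired estimate.
\end{proof}

\end{document}
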